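\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Access}{\operatorname{\mathsf{access}}}
\newcommand{\SegmentSelect}{\operatorname{\mathsf{segment-select}}}
\newcommand{\SlabSum}{\operatorname{\mathsf{slab-sum}}}
\newcommand{\SlabRank}{\operatorname{\mathsf{slab-rank}}}
\newcommand{\SlabGuess}{\operatorname{\mathsf{slab-guess}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Simple Random Access in Persistent Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A persistent string is a family of strings arranged in a rooted tree, each obtained from its parent by editing one character. Bille and G{\o}rtz proved that a persistent string with $n$ versions can be stored in $O(n)$ space so that any $\ell$ consecutive characters of any version can be retrieved in $O(\log n/\log\log n+\ell)$ time, which is optimal. We give a short, self-contained proof of this theorem. A query descends a tree of high degree. At each node it guesses a child from rounded prefix sums and corrects the guess by a linear scan. A wrong guess shrinks the remaining rank so much that all scans together take negligible time. The data structure consists of arrays, pointers, and lookup tables. It needs none of the fusion nodes, row groups, external rank/select structures, or hive graphs of the original proof.
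\end{abstract}

\section{Introduction}
A compressed collection of strings supports \emph{random access} if a requested character can be read without unpacking the rest. Bille and G{\o}rtz~\cite{BG} studied this task for collections generated by single-character edits, such as the branching history of a document, and determined the best query time achievable in linear space. This paper gives a simpler proof of their upper bound.

We use a word RAM with words of $\Omega(\log n)$ bits, where a character fits in a word. Space is counted in words unless we say bits, and logarithms are binary. All our data structures are deterministic and all time bounds are worst case.

\subsection{Random Access in Persistent Strings}
A \emph{version tree} is a rooted tree in which every node $v$ stands for a string $S(v)$. The root stands for the empty string. Every edge carries an \emph{edit}, which inserts, deletes, or replaces one character at a given position and turns the string of the parent into that of the child. The query $\Access(v,j)$ asks for $S(v)[j]$.

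\begin{theorem}[Bille and G{\o}rtz~\cite{BG}]\label{thm:main}
A version tree with $n$ nodes can be stored in $O(n)$ space so that $\Access$ takes $O(\log n/\log\log n)$ time, and any substring $S(v)[j..j+\ell-1]$ can be reported in $O(\log n/\log\log n+\ell)$ time.
\end{theorem}

\subsection{Segment Selection}
As in~\cite{BG}, the proof passes through a problem on horizontal segments in the plane. We call $x$-coordinates \emph{times}. The query $\SegmentSelect(t,j)$ asks for the $j$th lowest segment that meets the line $x=t$.

\begin{theorem}[Bille and G{\o}rtz~\cite{BG}]\label{thm:segments}
A set of at most $n$ horizontal segments, with endpoints and queries at integer times in $[0,O(n)]$, can be stored in $O(n)$ space so that $\SegmentSelect$ takes $O(\log n/\log\log n)$ time.
\end{theorem}

Arbitrary word-sized coordinates are handled by the usual rank reduction, at the cost of one predecessor search within the same bounds~\cite{FW}. Theorem~\ref{thm:main} does not need this step.

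\subsection{Techniques}
We keep the outer frame of~\cite{BG}. An Euler tour turns the versions into segments, and the segments become the leaves of a tree of degree $\Delta=\log^{\Theta(1)}n$. The difficulty is to find, at each node of a search path, the child that contains the segment of rank $j$. Bille and G{\o}rtz do so in constant time at every node. They cut a grid of prefix sums into data-dependent row groups and normalized cells, search the group representatives with a fusion node~\cite{FW}, and examine three neighboring cells.

We replace this machinery by a guess. We round the stored prefix sums up and $j$ down, both to short floating-point numbers, and read a child from a table. The direction of the rounding ensures that the guess is never too large, so we can correct it by scanning forward. If it is too small, then the scan passes a prefix sum that nearly equals $j$, and the rank that remains is a tiny fraction of $j$. Since the rank is a positive integer that never grows, this can happen only a few times in a query.

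To report substrings, we thread the characters on a linked list made persistent by node copying~\cite{ST,DSST}, and give \emph{every copy its own segment}. A selection query then lands directly on the correct copy, and we follow pointers from there. This replaces the hive graph~\cite{Chazelle} used in~\cite{BG}.

\subsection{Previous Work}
\paragraph{Persistent Strings and Segments}
The closest work is~\cite{BG}, which also surveys the weaker bounds that follow from persistent search trees and grammar compression. Bille, G{\o}rtz, and Tarnow~\cite{BGT} later made segment selection succinct. They give a simple binary structure with $O(\log n)$ query time, but their optimal-time structure reuses the construction of~\cite{BG} described above. Like them, we represent time at a node by a count of endpoints.

\paragraph{Counting and Range Selection}
Storing counters as sparse exact samples, denser differences, and a table is a classical method of Jacobson~\cite{Jacobson}; see~\cite{JMS,BG} for its use in trees of high degree. The idea of comparing only leading bits, and paying for an occasional slow step by a large drop in magnitude, comes from the range selection structure of Brodal and J{\o}rgensen~\cite{BJ,BGJS}. That structure splits each counter into overlapping sections of bits. A query keeps track of a current section, tests both ends of an interval of candidate children, and otherwise falls back on binary search, after which few elements remain in the subtree. We measure progress by the query rank instead. One rounded value per counter and a one-sided guess then suffice. Prefix sums in floating-point form have also been used in routing labels for trees~\cite{GJL}.

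\paragraph{Lower Bounds}
J{\o}rgensen and Larsen~\cite{JL} proved that, with $n\log^{O(1)}n$ words of polylogarithmic size, selecting the $j$th smallest entry in a prefix of an $n$-element array takes $\Omega(\log n/\log\log n)$ time. As observed in~\cite{BG}, inserting the entries one by one at their sorted positions gives a path of versions on which $\Access$ answers these queries. Hence the query time in Theorem~\ref{thm:main} is optimal, and by Lemma~\ref{lem:reduction} below so is the one in Theorem~\ref{thm:segments}.

\subsection{Outline}
Section~\ref{sec:reduction} turns a version tree into segments. Section~\ref{sec:slabs} describes what is stored at one node of the search tree. Section~\ref{sec:selection} assembles the tree and proves both theorems. These three sections use no outside results.

\section{Reducing Random Access to Segment Selection}\label{sec:reduction}
Walk an Euler tour of the version tree, applying the edit of each edge on the way down and undoing it on the way up. Undoing an edit is again an edit. We obtain strings $S_0,\dots,S_{2n-2}$, where $S_0$ is empty and $S_t$ arises from $S_{t-1}$ by one edit, performed at \emph{time} $t$. Each node $v$ stores a time $t(v)$ with $S_{t(v)}=S(v)$.

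We carry out these edits on a sequence of \emph{records}. A record holds a character and one or two pointers, each stamped with the time at which it was written. It is \emph{live} until it is killed, and it keeps its place in the sequence afterwards. We maintain the following invariant.
\begin{quote}
After the edit at time $t$, the live records spell $S_t$ from left to right, and the newest pointer of each live record leads to the next live record (or is nil if there is none).
\end{quote}
A deletion kills a record. An insertion creates a record at the required position among the live ones, with a single pointer to the next live record. A replacement does both. Now only the nearest live record $r$ to the left of the edit can have an outdated pointer. If $r$ exists, we \emph{repair} it.
\begin{description}
\item[Case 1: $r$ has one pointer.] Add the correct pointer as its second one and stop.
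\item[Case 2: $r$ has two pointers.] Kill $r$ and create next to it a \emph{copy} with the same character and only the correct pointer. Then repair the nearest live record to the left of the copy, if there is one.
\end{description}
This restores the invariant. Each edit adds at most one second pointer, and each copy kills a record with two pointers. Hence there are no more copies than edits, and fewer than $4n$ records in total.

Each record is live during an interval $[t_1,t_2]$ of times. We give it the segment $[t_1,t_2]\times\{y\}$, where $y$ is its position in the final sequence. Records never change their relative order, so the segments that meet $x=t$, read from the bottom, are the records that spell $S_t$. Thus $\SegmentSelect(t(v),j)$ identifies the record of $S(v)[j]$. Each further character of $S(v)$ is reached in constant time by following the newest pointer with stamp at most $t(v)$. We have proved the following.

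\begin{lemma}\label{lem:reduction}
For every version tree with $n$ nodes there is a set of fewer than $4n$ segments, with integer times in $[0,2n]$, such that with $O(n)$ extra space any substring of length $\ell$ of any version can be reported by one $\SegmentSelect$ query and $O(\ell)$ further time.
\end{lemma}

\section{Guessing in Slabs}\label{sec:slabs}
Fix an instance of Theorem~\ref{thm:segments} and put $\Delta=\lceil\log^{1/4}n\rceil$, so that $\log n\le\Delta^4$. We may assume $\Delta\ge3$, since otherwise $n$ is bounded by a constant. A segment spanning $[t_1,t_2]$ has two \emph{events}: a \emph{start} at time $t_1$ and an \emph{end} at time $t_2+1$. We sort the events by time and the segments by height once and for all, breaking ties arbitrarily.

Consider a subset of the segments, divided by height into consecutive, possibly empty groups $1,\dots,\Delta$ called \emph{slabs}. Let $m$ be the number of events of this subset. For $0\le i\le m$, a segment is \emph{active at $i$} if the first $i$ of these events include its start but not its end. We will support three queries.
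\begin{itemize}
\item $\SlabSum(i,k)$: return the number $P(i,k)$ of segments in slabs $1,\dots,k$ that are active at $i$. In particular, $P(i,0)=0$.
\item $\SlabRank(i,k)$: return the number $R(i,k)$ of events among the first $i$ that belong to slab $k$.
\item $\SlabGuess(i,j)$: given $1\le j\le P(i,\Delta)$, return a slab $g$ such that
\begin{equation}\label{eq:guess}
P(i,g-1)<j \qquad\text{and}\qquad j-P(i,g)\le j/2^{\Delta^2}.
\end{equation}
\end{itemize}
So a guess never goes past the slab of the $j$th active segment, and it falls short by at most a tiny fraction of $j$.

For an integer $0\le z\le n$, keep the first $2\Delta^2$ bits of its binary representation, counting from the leading one. Let $z^-$ and $z^+$ be the results of setting all remaining bits, if any, to $0$ and to $1$, respectively. Then
\begin{equation}\label{eq:round}
z^-\le z\le z^+ \qquad\text{and}\qquad z^+-z^-\le\varepsilon z,\qquad\text{where }\varepsilon=2^{1-2\Delta^2}.
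\end{equation}
The \emph{sketch} of $z$ consists of its bit length and the kept bits. It takes $O(\Delta^2)$ bits and determines both $z^-$ and $z^+$.

\subsection{Data Structure}
We store two packed arrays with fixed-width fields.
\begin{itemize}
\item For every multiple $c$ of $\Delta^5$ in $[0,m]$, a \emph{checkpoint}. It holds $P(c,k)$ and $R(c,k)$ for all $k$, and the concatenated sketches of $P(c,1),\dots,P(c,\Delta)$. This is $O(\Delta\log n)=O(\Delta^5)$ bits.
\item For every multiple $b$ of $\Delta$ in $[0,m]$, a \emph{block}. With $c\le b$ the latest checkpoint, it holds $P(b,k)-P(c,k)$ and $R(b,k)-R(c,k)$ for all $k$. It also holds the slab and type (start or end) of each of the next $\Delta$ events, as far as they exist. An event changes each counter by at most one, so the differences have absolute value below $\Delta^5$. A block therefore takes $O(\Delta\log\Delta)$ bits.
\end{itemize}
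There are at most $m/\Delta^5+1$ checkpoints and $m/\Delta+1$ blocks, for a total of $O(m\log\Delta+\Delta\log n)$ bits.

Since $\Delta^3=o(\log n)$, any function from $O(\Delta^3)$ bits to $O(1)$ words can be evaluated in constant time with a table of $n^{o(1)}$ words. We use two such tables, together with an array of the sketches of $0,\dots,n$. These depend only on $n$ and are stored once.

\subsection{Supporting Queries}
Given $i$, let $c$ and $b$ be $i$ rounded down to a multiple of $\Delta^5$ and of $\Delta$, respectively. The contents of block $b$ and the offset $i-b<\Delta$ determine, for every $k$, the differences
\[
D(k)=P(i,k)-P(c,k) \qquad\text{and}\qquad R(i,k)-R(c,k).
\]
The first table maps the block contents, the offset, and $k$ to these two numbers. Adding the values in checkpoint $c$ answers $\SlabSum$ and $\SlabRank$.

For $\SlabGuess(i,j)$ we return
\begin{equation}\label{eq:g}
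g=\min\{\,k\in\{1,\dots,\Delta\} : P(c,k)^++D(k)\ge j^-\,\}.
\end{equation}
This is a function of the block contents, the offset, the $\Delta$ sketches in the checkpoint, and the sketch of $j$. Together these have $O(\Delta^3)$ bits, so the second table gives $g$ in constant time.

\begin{lemma}\label{lem:guess}
The slab $g$ in~\eqref{eq:g} exists and satisfies~\eqref{eq:guess}.
\end{lemma}
\begin{proof}
We have $P(c,k)^++D(k)\ge P(i,k)$ and $j^-\le j$. So every $k$ with $P(i,k)\ge j$, including $k=\Delta$, passes the test in~\eqref{eq:g}. Hence $g$ exists and $P(i,g-1)<j$.

The second inequality of~\eqref{eq:guess} is trivial if $P(i,g)\ge j$. Otherwise $P(c,g)<j+\Delta^5$, because $|D(g)|<\Delta^5$. By~\eqref{eq:g} and then~\eqref{eq:round},
\[
j-P(i,g)\;=\;j-P(c,g)-D(g)\;\le\;(j-j^-)+\bigl(P(c,g)^+-P(c,g)\bigr)\;\le\;\varepsilon(2j+\Delta^5).
\]
Since $j\ge1$, and $2(2+\Delta^5)\le2^{\Delta^2}$ for $\Delta\ge3$, this is at most $\varepsilon(2+\Delta^5)j\le j/2^{\Delta^2}$.
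\end{proof}

The next lemma collects the bounds of this section.

\begin{lemma}\label{lem:slabs}
Given shared tables of $O(n)$ words, $\Delta$ slabs with $m$ events can be stored in $O(m\log\Delta+\Delta\log n)$ bits so that $\SlabSum$, $\SlabRank$, and $\SlabGuess$ take constant time.
\end{lemma}

\section{Segment Selection}\label{sec:selection}
Take the segments in order of height as leaves, and build a tree level by level, giving every $\Delta$ consecutive nodes a common parent. The last group on a level may be smaller. The tree has height $h\le\lceil\log_\Delta n\rceil=O(\log n/\log\log n)$ and $O(n/\Delta)$ internal nodes. Every internal node stores the structure of Lemma~\ref{lem:slabs} for the segments below it, where slab $k$ consists of the segments below its $k$th child. We also store, for every time $t$, the total number of events with time at most $t$.

Each level has at most $2n$ events. Hence the slab structures take
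\[
h\cdot O(n\log\Delta)+O(n/\Delta)\cdot O(\Delta\log n)=O(n\log n)
\]
bits, and the whole data structure takes $O(n)$ words.

To answer $\SegmentSelect(t,j)$, start at the root and let $i$ be the number of events with time at most $t$. The segments active at $i$ are exactly those that meet $x=t$, so we reject the query unless $1\le j\le\SlabSum(i,\Delta)$. We then repeat the following steps until we reach a leaf, and return its segment.
\begin{enumerate}
\item Set $k\gets\SlabGuess(i,j)$.
\item While $\SlabSum(i,k)<j$, increment $k$.
\item Set $(i,j)\gets\bigl(\SlabRank(i,k),\ j-\SlabSum(i,k-1)\bigr)$ and move to the $k$th child.
\end{enumerate}

\begin{lemma}\label{lem:query}
The search returns the correct segment in $O(\log n/\log\log n)$ time.
\end{lemma}
\begin{proof}
We claim that the desired segment is always the $j$th lowest segment of the current node that is active at $i$. This holds at the root. By the first inequality of~\eqref{eq:guess}, step~2 ends with $P(i,k-1)<j\le P(i,k)$. The desired segment is therefore in slab $k$, where it has rank $j-P(i,k-1)$ among the active segments. The events of slab $k$ among the first $i$ events of the node are precisely the first $R(i,k)$ events of the $k$th child. So step~3 preserves the claim, and the leaf we reach is correct.

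By Lemma~\ref{lem:slabs}, the time is $O(h)$ plus $O(1)$ per increment in step~2. Call a node \emph{slow} if an increment takes place there. At a slow node with guess $g$ we end with $k-1\ge g$, so by the second inequality of~\eqref{eq:guess} the new rank is
\[
j-P(i,k-1)\;\le\;j-P(i,g)\;\le\;j/2^{\Delta^2}.
\]
The rank starts at no more than $n\le2^{\Delta^4}$, never increases, and never drops below $1$. Hence at most $\Delta^2$ nodes are slow, and each has fewer than $\Delta$ increments. As $\Delta^3=O(\log^{3/4}n)$, the total time is $O(h+\Delta^3)=O(\log n/\log\log n)$.
\end{proof}

Theorem~\ref{thm:segments} follows. Applying it to the segments of Lemma~\ref{lem:reduction} gives both parts of Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}
Optimal random access in persistent strings does not require finding the correct child in constant time at every node. A one-sided floating-point guess is enough, because the decrease of the query rank pays for every correction. Our structure is static, since the heights of the segments depend on the entire version tree. It does not address the questions raised in~\cite{BG} of adding versions online and of preprocessing in linear time.

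\end{document}
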